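\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Rrr}{\mathbb{R}}
\newcommand{\Zzz}{\mathbb{Z}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\ab}{\av\bv}
\newcommand{\cd}{\cv\dv}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Affine and toric arrangements via half-open zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
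\maketitle

\begin{abstract}
We give a short geometric proof of the Ehrenborg--Readdy--Slone formula
for the $\ab$-index of a toric hyperplane arrangement. A generic vector
partitions the chains of faces into Boolean intervals, and the formula is
read off from the partition. The corresponding formulas for affine and
central arrangements, and the count of toric regions, follow.
\end{abstract}

\section{Introduction}

The number of chains of faces of a real hyperplane arrangement, with
prescribed dimensions, depends only on how the hyperplanes intersect.
This is usually proved by computing with the M\"obius function. In this
paper we prove it by sorting the chains themselves.

Zaslavsky~\cite{Z} counted the regions of an arrangement in terms of its
intersection lattice. Bayer and Sturmfels~\cite{BS} used his result to
count the chains of faces that span a given chain of subspaces. Billera,
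Ehrenborg and Readdy~\cite{BER} turned this count into a substitution
rule~$\omega$, which takes the $\ab$-index of the intersection lattice of
a central arrangement to the $\cd$-index of its face lattice. Ehrenborg,
Readdy and Slone~\cite{ERS} found the analogous rules for arrangements on
the torus and for the unbounded faces of an affine arrangement. Their
main result, the toric one, is Theorem~\ref{theorem_toric} below.

The proof in~\cite{ERS} constructs a valuation on the torus, derives
toric versions of the Zaslavsky and Bayer--Sturmfels theorems, translates
them into a coalgebra operator, and evaluates that operator with the help
of the recursions in~\cite{BER}. Ehrenborg and Readdy~\cite{ER} extended
the theorem to manifold arrangements. They replace the Bayer--Sturmfels
step by the theory of Whitney stratifications, and keep the Zaslavsky
invariants and the coalgebra. For central arrangements, other treatments
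of the algebraic half of the argument appear in~\cite{BMSW,DMS,HSV}.
There the Bayer--Sturmfels theorem remains the link to the faces.

Our proof of the toric formula uses no M\"obius function, Euler
characteristic, count of regions or coproduct. We assign each chain of
faces to the highest vertex of its smallest face. At that vertex the
chain is a simplex in the barycentric subdivision of a zonotope, and a
small upward push moves it into a single maximal simplex. The key point
is that the lengths of the zonotope's generators are at our disposal.
When they decrease rapidly, the outcome of the push is governed by the
usual labels of the intersection lattice, with signs attached. Summing
over the signs produces~$\omega$.

Several ingredients are known. Counting regions by their extreme vertices
goes back to Greene and Zaslavsky~\cite{GZ}, and was done on the torus by
Novik, Postnikov and Sturmfels~\cite{NPS}. Lee~\cite{Lee} sweeps a
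polytope to partition its chains of faces. Decomposing a triangulation
into half-open simplices by a generic vector is a standard device; see
for instance~\cite{KV}. For generic vectors and the tangent cones of a
zonotope, see~\cite{BMS}. The labeling in Lemma~\ref{lemma_labels} is
classical~\cite{Bj,St}. Lemma~\ref{lemma_signs} is a variant of the
description of $\omega$ by signed labels found in~\cite{BMSW,DMS}, which
is rooted in Stembridge's enriched $P$-partitions~\cite{Ste}. We prove
both lemmas. What appears to be new is
Proposition~\ref{proposition_local} in its geometric form: the signed
labels describe an actual partition of the chains of faces.

The toric formula is proved in Section~\ref{section_toric}. In
Section~\ref{section_affine} we deduce the affine formula from the same
proposition by slicing. We end with some questions.

\section{Preliminaries}

Apart from elementary facts about polyhedra, for which we refer
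to~\cite{Zi}, and the lifting property of covering maps, everything
needed for the two main formulas is proved here. Throughout $n \geq 1$,
unless stated otherwise.

\subsection{The $\ab$-index}

Let $\av$ and $\bv$ be non-commuting variables, and put
$\cv = \av+\bv$, $\dv = \av\bv+\bv\av$ and $\ev = \av-\bv$.
Let $P$ be a graded poset of rank $n+1$. Give a chain in
$P - \{\hz,\ho\}$ the weight $z_1 \cdots z_n$, where $z_i = \bv$ if the
chain has an element of rank $i$, and $z_i = \ev$ otherwise. The
\emph{$\ab$-index} $\Psi(P)$ is the sum of the weights of all these
chains, including the empty one.

We use four linear maps on $\ab$-polynomials. The involution
$z \mapsto z^{*}$ reverses each monomial. The map $\omega$ replaces each
factor $\av\bv$ of a monomial by $2\dv$ and every other letter by $\cv$.
The maps $H'$ and $r$ send $1$ to $0$ and satisfy
$$ H'(z\av) = H'(z\bv) = z, \qquad r(z\av) = z, \qquad r(z\bv) = 0. $$
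Since $H'(z\ev) = 0$ and $r(z\ev) = z$, the map $H'$ selects the chains
that contain a coatom and $r$ selects the others. That is,
\begin{equation}
H'(\Psi(P)) = \sum_{x \text{ coatom}} \Psi([\hz,x])
\qquad\text{and}\qquad
r(\Psi(P)) = \Psi(P - \{\text{coatoms}\}).
\label{equation_coatoms}
\end{equation}

The \emph{descent word} $u(t_0,\ldots,t_k)$ of a real sequence with
distinct neighbors has $k$ letters. Its $i$th letter is $\av$ if
$t_{i-1} < t_i$ and $\bv$ if $t_{i-1} > t_i$. Because $\av = \bv+\ev$,
\begin{equation}
u(t_0,\ldots,t_k) = \sum z_1 \cdots z_k ,
\label{equation_interval}
\end{equation}
where the sum is over all choices of $z_i \in \{\bv,\ev\}$ with
$z_i = \bv$ whenever $t_{i-1} > t_i$.

\subsection{Hyperplane arrangements}

Our arrangements in $\Rrr^n$ are finite or $\Zzz^n$-periodic, and locally
finite. They are \emph{essential}, meaning that the normal vectors span
$\Rrr^n$. Faces are nonempty and relatively open, and $F \leq G$ means
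$F \subseteq \overline{G}$. It is convenient to list faces by
codimension. Thus the \emph{weight} of a chain of faces is
$z_0 z_1 \cdots z_n$, where $z_i = \bv$ if the chain has a face of
codimension $i$, and $z_i = \ev$ otherwise.

Let $H_1,\ldots,H_m$ be a central arrangement, that is, one whose
hyperplanes all contain the origin. Its \emph{intersection lattice} $\LL$
consists of all intersections of the hyperplanes, ordered by reverse
inclusion. Given a maximal chain $M = \{x_0 < x_1 < \cdots < x_n\}$ in
$\LL$, label its $i$th step by
$$ \lambda_i = \min\{ j : x_i \subseteq H_j,\ x_{i-1} \not\subseteq H_j\}. $$
Then $x_i = x_{i-1} \cap H_{\lambda_i}$. In particular the labels are
distinct, and the normals of $H_{\lambda_1},\ldots,H_{\lambda_n}$ form a
basis of $\Rrr^n$.

\begin{lemma}
The $\ab$-index of $\LL$ is $\sum_{M} u(\lambda_1,\ldots,\lambda_n)$,
where $M$ ranges over the maximal chains.
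\label{lemma_labels}
\end{lemma}
\begin{proof}
For $x < y$, let $H_j$ be the first hyperplane containing $y$ but not
$x$. Then $j$ is the smallest label on every saturated chain from $x$ to
$y$. Hence such a chain is increasing exactly when it first steps to
$x \cap H_j$ and is increasing from there on. By induction there is
exactly one. So each chain in $\LL - \{\hz,\ho\}$ extends to a unique $M$
having $\lambda_i < \lambda_{i+1}$ at every inserted element $x_i$,
$0<i<n$. Group the chains by $M$ and apply~\eqref{equation_interval}.
\end{proof}

\subsection{The map $\omega$ as a sum over signs}

\begin{lemma}
For distinct positive numbers $\lambda_1,\ldots,\lambda_n$, the sum over
all $2^n$ choices of signs satisfies
$$ \sum u(0,\pm\lambda_1,\ldots,\pm\lambda_n,0)
 = \frac{1}{2}\cdot\omega(\av \cdot u(\lambda_1,\ldots,\lambda_n) \cdot \bv). $$
\label{lemma_signs}
\end{lemma}
\begin{proof}
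The unsigned sequence $0,\lambda_1,\ldots,\lambda_n,0$ has the descent
word $\av \cdot u(\lambda_1,\ldots,\lambda_n) \cdot \bv$. A letter of this
word changes exactly when the larger of the two entries that it compares
is negated. Hence the sum factors, with one factor for each $\lambda_i$.
A peak controls both adjacent letters, which form a factor $\av\bv$, and
contributes $\av\bv+\bv\av = \dv$. An entry exceeding just one neighbor
controls one letter and contributes $\cv$. A valley controls no letter
and contributes $2$. Among $\lambda_1,\ldots,\lambda_n$ there is one more
peak than there are valleys, which gives the factor $1/2$.
\end{proof}

\section{Toric arrangements}
\label{section_toric}

\subsection{The chains at a vertex}

Fix an arrangement in $\Rrr^n$ and a \emph{generic} vector $\xi$, that
is, one not orthogonal to any line that is an intersection of
hyperplanes. The \emph{height} of a point $y$ is $\pair{\xi}{y}$. No edge
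has constant height. So if the height is bounded above on a face $F$, it
attains its maximum on $\overline{F}$ at a single point. This point is a
vertex, which we call the \emph{summit} of $F$. The summit of a nonempty
chain is the summit of its smallest face. Let $\LL_v$ be the intersection
lattice of the hyperplanes through a vertex $v$.

\begin{proposition}
The chains of faces with summit $v$ have total weight
$\frac{1}{2}\cdot\omega(\av \cdot \Psi(\LL_v) \cdot \bv)$.
\label{proposition_local}
\end{proposition}
\begin{proof}
The statement is local, so we may assume that $v = 0$ and that the
arrangement $H_1,\ldots,H_m$ is central. Then $F$ has summit $0$ exactly
when
\begin{equation}
\pair{\xi}{y} < 0 \quad\text{for all nonzero } y \in \overline{F}.
\label{equation_summit}
\end{equation}
Let $\alpha_j$ be a normal vector of $H_j$, and let
$s_j(F) \in \{-1,0,1\}$ be the sign of $\pair{\alpha_j}{\cdot}$ on $F$.
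For $\epsilon > 0$ consider the zonotope and the points
$$ Z = \sum_{j=1}^{m} [-\epsilon^{j}\alpha_j,\ \epsilon^{j}\alpha_j],
\qquad
p(F) = \sum_{j=1}^{m} s_j(F)\,\epsilon^{j}\alpha_j . $$
The arrangement is the normal fan of $Z$, and $p(F)$ is the center of the
face $Z_F$ whose outer normal cone is $\overline{F}$;
see~\cite[Section~7.3]{Zi}. Thus the simplices
$\Delta_\sigma = \operatorname{conv}\{p(F) : F \in \sigma\}$, where
$\sigma$ ranges over the nonempty chains of faces, form the barycentric
subdivision of $Z$.

\medskip
\noindent\emph{Flags and signed labels.}
A \emph{flag} is a maximal chain $F_0 > F_1 > \cdots > F_n = \{0\}$ of
faces. The spans $x_i$ of its faces form a maximal chain $M$ in $\LL_v$,
with labels $\lambda_1,\ldots,\lambda_n$. Given $M$ and $F_i$, there are
exactly two choices for $F_{i-1}$, one on each side of $H_{\lambda_i}$
within $x_{i-1}$. Hence the flags over $M$ correspond bijectively to the
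$2^n$ choices of the signs $\tau_i = s_{\lambda_i}(F_{i-1})$.

For a given flag write $p_i = p(F_i)$, and define $t_1,\ldots,t_n$ by
\begin{equation}
\xi = \sum_{i=1}^{n} t_i\,(p_{i-1}-p_i) = \sum_{i=0}^{n} (t_{i+1}-t_i)\,p_i ,
\qquad t_0 = t_{n+1} = 0.
\label{equation_xi}
\end{equation}
The signs $s_j(F_{i-1})$ and $s_j(F_i)$ differ only when $H_j$ contains
$x_i$ but not $x_{i-1}$. Therefore
$$ p_{i-1}-p_i = \epsilon^{\lambda_i}\,(\tau_i\,\alpha_{\lambda_i} + O(\epsilon)). $$
Expand $\xi = \sum_i \gamma_i\,\alpha_{\lambda_i}$. The coefficients
$\gamma_i$ depend only on $M$, and they are nonzero since $\xi$ is
generic. Comparing with~\eqref{equation_xi}, we see that
$\epsilon^{\lambda_i} t_i \to \tau_i\gamma_i$ as $\epsilon \to 0$.
Fix $\epsilon$ so small that, for every flag, $t_i$ has the sign of
$\tau_i\gamma_i$, and $|t_i| < |t_k|$ whenever $\lambda_i < \lambda_k$.
Then $t_i \neq t_{i+1}$ for $0 \leq i \leq n$, and
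\begin{equation}
\sum_{\text{flags over } M} u(0,t_1,\ldots,t_n,0)
 = \sum u(0,\pm\lambda_1,\ldots,\pm\lambda_n,0).
\label{equation_fiber}
\end{equation}

\medskip
\noindent\emph{The partition.}
Let $\sigma$ be a nonempty chain with smallest face $F$. Take a point $q$
in the relative interior of $\Delta_\sigma$, and hence of $Z_F$. Push it
to $q + \delta\xi$, where $\delta > 0$ is sufficiently small. The new
point is interior to $Z$ exactly when $\xi$ is negative on all nonzero
outer normals at $q$. By~\eqref{equation_summit}, this says that $\sigma$
has summit $0$.

By~\eqref{equation_xi}, in the simplex of a flag the push changes the
$i$th barycentric coordinate by $\delta\,(t_{i+1}-t_i) \neq 0$. So the
new point is not on the boundary of any maximal simplex. It is interior
to exactly one if $\sigma$ has summit $0$, and to none otherwise.
Moreover, it is interior to the simplex of a given flag exactly when $q$
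lies in that simplex and all vanishing coordinates of $q$ increase, that
is, when
\begin{equation}
\{F_i : t_i > t_{i+1}\} \subseteq \sigma \subseteq \{F_0,\ldots,F_n\}.
\label{equation_class}
\end{equation}
The set on the left is nonempty because $t_0 = t_{n+1}$. Thus the
intervals~\eqref{equation_class}, one for each flag, partition the chains
with summit $0$.

By~\eqref{equation_interval}, the interval~\eqref{equation_class} has
total weight $u(0,t_1,\ldots,t_n,0)$. Sum over the flags above $M$
using~\eqref{equation_fiber} and Lemma~\ref{lemma_signs}, and then over
$M$ using Lemma~\ref{lemma_labels}.
\end{proof}

\subsection{The face poset of a toric arrangement}

Let $\pi : \Rrr^n \to T^n = \Rrr^n/\Zzz^n$ be the quotient map. A
\emph{toric hyperplane} is the image of an affine hyperplane with a
rational normal vector. A finite collection $\HH$ of toric hyperplanes
lifts to a periodic arrangement $\widetilde{\HH}$ in $\Rrr^n$. The images
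of the faces of $\widetilde{\HH}$ are the cells of the induced
subdivision of $T^n$. Let $T_t$ be the poset of these cells, with $\hz$
and $\ho$ adjoined. If the subdivision is a regular cell complex, then
every closed cell is homeomorphic to a closed ball.

The \emph{intersection poset} $\PP$ consists of the connected components
of all intersections of toric hyperplanes of $\HH$, together with the
empty set, ordered by reverse inclusion. When $\widetilde{\HH}$ is
essential, the coatoms of $\PP$ are the points $\pi(v)$, where $v$ ranges
over the vertices of $\widetilde{\HH}$ in $[0,1)^n$. The elements of
$\PP$ through $\pi(v)$ are the images of the subspaces in $\LL_v$. Since
$\pi$ is a local homeomorphism, $[\hz,\pi(v)] \cong \LL_v$.

\begin{lemma}
Assume that the subdivision is regular. Then all faces of
$\widetilde{\HH}$ are bounded, and the chains of cells correspond
bijectively to the $\Zzz^n$-orbits of chains of faces of
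$\widetilde{\HH}$.
\label{lemma_lift}
\end{lemma}
\begin{proof}
Let $F$ be a face and let $C$ be the closure of the cell $\pi(F)$. As $C$
is a ball, its inclusion in $T^n$ lifts to a map $g : C \to \Rrr^n$, and
we may require that $g \circ \pi$ fix a point of $F$. By uniqueness of
lifts, $g \circ \pi$ is the identity on the connected set $\overline{F}$.
So $\overline{F}$ is compact, and $\pi$ maps it homeomorphically onto
$C$. Hence a chain of cells lifts in exactly one way once a lift of its
largest cell is chosen.
\end{proof}

We can now prove the main theorem, which is~\cite[Theorem~3.22]{ERS}.

\begin{theorem}[Ehrenborg--Readdy--Slone]
If a toric hyperplane arrangement with intersection poset $\PP$ induces a
regular subdivision of $T^n$, then its face poset satisfies
$$ \Psi(T_t) = (\av-\bv)^{n+1}
 + \frac{1}{2}\cdot\omega(\av \cdot H'(\Psi(\PP)) \cdot \bv)^{*}. $$
\label{theorem_toric}
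\end{theorem}
\begin{proof}
The reversed polynomial $\Psi(T_t)^{*}$ is the total weight of all chains
of cells, listed by codimension. The empty chain contributes $\ev^{n+1}$.
By Lemma~\ref{lemma_lift}, $\widetilde{\HH}$ is essential, and every
other chain has exactly one lift with summit in $[0,1)^n$.
Proposition~\ref{proposition_local} gives
$$ \Psi(T_t)^{*} = \ev^{n+1}
 + \sum_{v \in [0,1)^n} \frac{1}{2}\cdot\omega(\av \cdot \Psi(\LL_v) \cdot \bv), $$
and $\sum_v \Psi(\LL_v) = H'(\Psi(\PP))$ by~\eqref{equation_coatoms}.
\end{proof}

\begin{example}
The lines $y = 3x$, $x = 2y$ and $y = 1/5$ on $T^2$,
from~\cite[Example~3.3]{ERS}, meet in six double points and one triple
point. At a double point the label sequences are $(1,2)$ and $(2,1)$. The
four flags over $(1,2)$ have the words
$$ u(0,1,2,0) = \av\av\bv, \quad u(0,-1,2,0) = \bv\av\bv, \quad
   u(0,1,-2,0) = \av\bv\av, \quad u(0,-1,-2,0) = \bv\bv\av, $$
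whose sum is $\cv\dv$. Likewise $(2,1)$ gives $\dv\cv$. The triple point
has these two sequences and also $(3,1)$, which gives another $\dv\cv$.
After reversal, $\Psi(T_t) = (\av-\bv)^3 + 7\,\dv\cv + 8\,\cv\dv$.
\end{example}

The toric Zaslavsky theorem~\cite[Theorem~3.6]{ERS}, which is the
starting point of the original proof, is now a consequence of the
partition.

\begin{corollary}
If the regions of a toric arrangement are open balls, then their number
is $(-1)^n \sum_{x} \mu(\hz,x)$, where $x$ ranges over the points in
$\PP$ and $\mu$ is the M\"obius function.
\end{corollary}
\begin{proof}
The normals span $\Rrr^n$, since otherwise a nonzero integer vector would
be parallel to all hyperplanes, and every region would contain a
non-contractible loop. So the faces of $\widetilde{\HH}$ are bounded, and
each region has one lift with summit $v \in [0,1)^n$. The
interval~\eqref{equation_class} contains the chain $\{F_0\}$ exactly when
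$t_1 < \cdots < t_n < 0$. This happens for one flag over $M$ if the
labels of $M$ decrease, and for none otherwise. By
Lemma~\ref{lemma_labels}, the number of regions with summit $v$ is
therefore the coefficient of $\bv^{n-1}$ in $\Psi(\LL_v)$. It equals
$(-1)^n \mu(\hz,\pi(v))$ by Philip Hall's formula for $\mu$ as an
alternating count of chains.
\end{proof}

\section{The complex of unbounded regions}
\label{section_affine}

Let $\HH$ be a finite essential arrangement in $\Rrr^n$. Let $\PP$ be the
poset of its intersections, with the empty set always included as $\ho$.
Removing the points from $\PP$ gives the \emph{unbounded intersection
lattice} $\LL_{ub}$. Let $T_{ub}$ be the poset of unbounded faces, with
$\hz$ and $\ho$ adjoined. Put
$$ w = \av \cdot \Psi(\PP), \qquad\text{so that}\qquad
   r(w) = \av \cdot \Psi(\LL_{ub}) $$
by~\eqref{equation_coatoms}. Let $A$ be the total weight of the nonempty
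chains of faces, and let $B$ be the total weight of those whose smallest
face is bounded.

\subsection{A generic slice}

We follow the slicing method of Greene and Zaslavsky~\cite{GZ}. Fix a
generic $\xi$, and let $K$ be a hyperplane of constant height lying above
all vertices. Every intersection of positive dimension contains a line of
$\PP$, and so meets $K$ transversally. Hence $\HH$ induces an essential
arrangement on $K$ whose intersection poset is isomorphic to $\LL_{ub}$.
Denote its invariants by $A_K$, $B_K$ and $w_K = r(w)$.

\begin{lemma}
With $W = \frac{1}{2}\cdot\omega(H'(w) \cdot \bv)$, we have
$A = W + A_K \cdot \ev$ and $W = B + B_K \cdot \ev$.
\label{lemma_slice}
\end{lemma}
\begin{proof}
By Proposition~\ref{proposition_local} and~\eqref{equation_coatoms}, $W$
is the total weight of the chains that have a summit. This holds for
$-\xi$ as well as for $\xi$. Intersecting with $K$ identifies the faces
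that meet $K$ with the faces of the slice, preserving order and
codimension. In the slice a chain loses the last factor $\ev$ of its
weight. A face meets $K$ exactly when its height is unbounded above, that
is, when it has no summit. This proves the first identity.

The recession cone of a closed face $\overline{F}$ is pointed and is
generated by the directions of its unbounded edges, each of which points
up or down. The face has a summit for $-\xi$ exactly when none points
down. In that case either $F$ is bounded and misses $K$, or $F \cap K$ is
nonempty and bounded. If some edge points down, then $F$ is unbounded and
$F \cap K$ is empty or unbounded. Indeed, an upward and a downward
direction have a nonzero horizontal positive combination. This proves the
second identity.
\end{proof}

\subsection{Evaluating the weights}

\begin{lemma}
Every $\ab$-monomial $z$ of degree at least $2$ satisfies
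$\omega(z) = \omega(H'(z) \cdot \bv) + \omega(r^2(z)) \cdot \ev^2$.
\label{lemma_omega}
\end{lemma}
\begin{proof}
If $z$ ends in $\bv$ or in $\bv\av$, then $r^2(z) = 0$, and replacing the
last letter by $\bv$ does not change $\omega(z)$. If $z$ ends in
$\av\av$, the claim is $\cv^2 = 2\dv + \ev^2$ multiplied on the left by
$\omega(r^2(z))$.
\end{proof}

\begin{proposition}
For $n \geq 0$ we have
$$ \ev^{n+1} + A - B = \omega(r(w)) \cdot \ev
\qquad\text{and}\qquad
\ev^{n+1} + A + B = \omega(w). $$
\label{proposition_affine}
\end{proposition}
\begin{proof}
For $n = 0$ the space is a point, $A = B = \bv$ and $w = \av$, so both
identities hold. For $n \geq 1$, Lemma~\ref{lemma_slice} and induction
give
\begin{align*}
\ev^{n+1} + A - B &= (\ev^{n} + A_K + B_K) \cdot \ev
   = \omega(r(w)) \cdot \ev, \\
\ev^{n+1} + A + B &= 2W + (\ev^{n} + A_K - B_K) \cdot \ev
   = \omega(H'(w) \cdot \bv) + \omega(r^2(w)) \cdot \ev^2 .
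\end{align*}
The last expression is $\omega(w)$ by Lemma~\ref{lemma_omega}.
\end{proof}

For non-central arrangements the next result is~\cite[Theorem~4.10]{ERS}.
For central ones $\LL_{ub} \cong \LL$, and it is the
Billera--Ehrenborg--Readdy theorem for hyperplane
arrangements~\cite{BER}.

\begin{theorem}
Every finite essential arrangement in $\Rrr^n$ satisfies
$\Psi(T_{ub}) = \omega(\av \cdot \Psi(\LL_{ub}))^{*}$.
\end{theorem}
\begin{proof}
The chains of unbounded faces, including the empty chain, have total
weight $\ev^{n+1} + A - B$. They contain no vertex, so this weight is
also $\Psi(T_{ub})^{*} \cdot \ev$. Apply
Proposition~\ref{proposition_affine} and cancel $\ev$.
\end{proof}

\section{Concluding remarks}

Each part of the toric formula has a meaning in the proof. The term
$(\av-\bv)^{n+1}$ is the empty chain, and $H'$ sums over the summits. The
outer letters $\av$ and $\bv$ come from the zeros $t_0$ and $t_{n+1}$.
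The map $\omega/2$ sums over the flags that span a given maximal chain of
subspaces.

Regularity enters only through Lemma~\ref{lemma_lift}. For any toric
arrangement whose normals span $\Rrr^n$, the same formula enumerates the
$\Zzz^n$-orbits of chains in $\widetilde{\HH}$. A version without
regularity, in the language of stratifications, was obtained
in~\cite{ER}.

We close with two questions.
\begin{itemize}
\item[(i)]
Our argument uses convexity, so it does not reach the non-realizable
oriented matroids covered by~\cite{BER}. Does the
partition~\eqref{equation_class} have an analogue for them?
\item[(ii)]
The formula for $T_{ub}$ was obtained by subtraction. Does it also come
from a partition of the chains, with intervals indexed by signed maximal
chains of $\LL_{ub}$?
\end{itemize}

\end{document}
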